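\documentclass[a4paper,envcountsame]{llncs}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\mathsf{#1}}

\begin{document}

\title{Reachability in Perturbed Timed Automata is Polynomial with Two Clocks
and Undecidable with Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Reachability in timed automata is PSPACE-complete with two clocks and with
three. We show that the two cases come apart when every number in the automaton
is independently perturbed by real-valued noise. With two clocks the problem has
polynomial smoothed complexity. With three clocks it is undecidable, even for
algorithms that may fail with probability $1/3$.
\end{abstract}

\section{Introduction}

Timed automata~\cite{AD94} model real-time systems by adding \emph{clocks} to a
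finite automaton. Transitions compare the clocks with constants and reset them.
Most verification tasks for this model come down to \emph{reachability}: is
there a run that ends in a target location?

Alur and Dill proved that reachability is PSPACE-complete~\cite{AD94}, and a
long line of work has asked whether it becomes easier when there are few clocks.
Courcoubetis and Yannakakis showed that three clocks already give
PSPACE-hardness~\cite{CY92}. Laroussinie et al.\ showed that the problem is
NLOGSPACE-complete with one clock and NP-hard with two~\cite{LMS04}. Haase et
al.\ related two clocks to bounded one-counter automata~\cite{HOW12}, and
Fearnley and Jurdzi\'nski used this link to prove that the two-clock problem is
PSPACE-complete~\cite{FJ13}. In the worst case, then, two clocks are as hard as
any number.

The hardness proofs for two and three clocks store their data in the digits of
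the constants. They need every digit to be right, and they need constants in
different guards to cancel exactly. Two physical timers never agree in this way.
So it is natural to ask what is left of the hardness when the constants are
slightly wrong.

Smoothed analysis, introduced by Spielman and Teng~\cite{ST04}, makes this
question precise. An adversary chooses an instance, noise is added to its
numbers, and the resulting instance must be solved exactly. We use the version
of Beier and V\"ocking~\cite{BV06}. We are not aware of an earlier smoothed
analysis of reachability in timed automata.

Imprecise timing has been studied in other ways. Robust semantics discard
isolated runs~\cite{GHJ97}, or enlarge all guards by an arbitrarily small
amount~\cite{Puri00,DDMR08}. They change the notion of a run, whereas we keep
the usual runs and change the input. Closer to our negative result is Miller's
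theorem that reachability is undecidable for timed automata with irrational
algebraic constants~\cite{Miller00}. His automata may use the same constant in
many guards, which independent noise rules out.

\paragraph{\bf Our contribution.}

We determine, for every fixed number of clocks, whether reachability has
polynomial smoothed complexity. In our model every constant receives its own
noise, and so does the \emph{latency} of every transition, which is the least
time that must pass before it is taken. An equality $x = c$ remains an equality:
the timer expires at a slightly wrong time, but it does so at one definite time.
\begin{center}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{c | c | c | c}
Clocks & Worst case & Smoothed, no equalities & Smoothed \\ \hline
$2$ & PSPACE-complete & polynomial & \textbf{polynomial} \\
$k \ge 3$ & PSPACE-complete & polynomial & \textbf{undecidable}
\end{tabular}
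\end{center}
The middle column of smoothed results is a simple consequence of rounding. The
last column is our main result. It shows that two clocks are easier than three
after all, and that noise moves the two cases in opposite directions.

With two clocks, noise destroys almost all exact tests, and the remaining
comparisons have room to spare. We exploit this with an interval analysis of the
difference between the clocks. With three clocks, exact tests survive, because
an automaton can pass through the \emph{same} transition on behalf of two
different timers. Its noise then cancels. Independent constants behave like
independent vectors, so a single clock difference can hold several unbounded
counters.

Two features of the model matter, and we have not removed them. First, the
two-clock algorithm uses the noise on the latencies, and we do not know whether
the result holds if all latencies are exactly $0$. The three-clock result holds
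either way. Second, both results use real-valued noise. If the noise is cut to
finitely many digits, then the problem is in PSPACE for any number of clocks.

\section{Perturbed timed automata}

A timed automaton has a finite set of locations, an initial location, a set of
target locations, a finite set of clocks, and a finite set of transitions $(l,
g, \lambda, R, l')$. Here $l$ and $l'$ are locations, $\lambda$ is the latency,
$R$ is the set of clocks to reset, and the guard $g$ is a conjunction of atoms
$x \le c$, $x \ge c$ and $x = c$.

A state is a location together with a valuation $v$ of the clocks. To take the
transition from $(l, v)$, the automaton chooses a delay $t \ge \max(\lambda, 0)$
such that $v + t$ satisfies $g$. It then moves to $l'$, with the valuation
obtained from $v + t$ by setting the clocks in $R$ to $0$. Runs start in the
initial location with all clocks at $0$. The automaton \emph{succeeds} if some
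run ends in a target.

\paragraph{\bf Smoothed complexity.}

The \emph{numbers} of an automaton are its latencies and the occurrences of
constants in its guards. We write $n$ for the total count of locations,
transitions and numbers. The automaton is \emph{$\phi$-smooth} if its numbers
are independent random variables in $[0,1]$, each with density at most $\phi$.
For example, the adversary may pick values in $[0, 1 - 1/\phi]$, to each of
which we add uniform noise from $[0, 1/\phi]$.

An algorithm is given the automaton without its numbers, and can read the binary
digits of each number one at a time. Reachability has \emph{polynomial smoothed
complexity} if some algorithm almost surely halts with the correct answer and,
for every $\gamma > 0$, takes time polynomial in $n$, $\phi$ and $1/\gamma$ with
probability at least $1 - \gamma$.

\paragraph{\bf Slack.}

For a real $\eta$, let $\A(\eta)$ be obtained from $\A$ by adding $\eta$ to
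every upper bound, and subtracting $\eta$ from every lower bound and every
latency. Equalities are left alone. The following lemma is in the style of the
isolation arguments of~\cite{BV06}.

\begin{lemma}
\label{lem:slack}
If $\A$ is $\phi$-smooth, then the probability that $\A(\eps)$ succeeds while
$\A(-\eps)$ does not is at most $2n\phi\eps$.
\end{lemma}
\begin{proof}
Turn $\A(-\eps)$ into $\A(\eps)$ by changing one number at a time. The event
implies that the answer flips at one of these steps. Fix a step, and condition
on all numbers except the one that it changes. Success is monotone in that
number, so a flip confines the number to an interval of length $2\eps$. This has
probability at most $2\phi\eps$.
\qed
\end{proof}

\begin{proposition}
For every fixed number of clocks, reachability in automata without equalities
has polynomial smoothed complexity.
\end{proposition}
\begin{proof}
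For $\eps = 1/2, 1/4, \dots$, round all numbers to multiples of $\eps$, once so
as to tighten the constraints and once so as to loosen them. Solve both automata
using the region graph~\cite{AD94}, with one extra clock for the latencies. This
takes time polynomial in $n$ and $1/\eps$. If the two answers agree, then they
are the answer for $\A$. Lemma~\ref{lem:slack} bounds the probability that they
disagree.
\qed
\end{proof}

\section{Two Clocks}

\paragraph{\bf Outline.}

Equalities cannot be rounded. A transition that tests $x = c$ and resets $x$
moves the difference $d = x - y$ by exactly $c$. A run may do this exponentially
often, so rounding errors would add up. We therefore round the valuation, but
keep $d$ exactly, as a counter. We first show that a run almost never needs this
counter to hit a precise value. We then approximate the values that the counter
can take.

\paragraph{\bf The counter.}

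A guard with two equalities on the same clock is almost surely unsatisfiable, so
we delete such transitions. A transition is \emph{double} if it has an equality
on each clock. Delays do not change $d$, and transitions change it as follows.
\begin{center}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{l | l | l | l}
Equalities & Resets & New value of $d$ & Kind \\ \hline
at most one & none & $d$ & shift \\
$x = c$ & $x$ & $d - c$ & shift \\
$y = c$ & $y$ & $d + c$ & shift \\
$x = c$ & $y$ & $c$ & set \\
$y = c$ & $x$ & $-c$ & set \\
at most one & $x$ and $y$ & $0$ & set \\
$x = c$ and $y = c'$ & any & $c - c'$, $c$, $-c'$ or $0$ & set \\
none & one clock & depends on the delay & choice
\end{tabular}
\end{center}
The \emph{mode} of a run is \emph{free} if the last transition that was not a
shift was a choice. Otherwise, and in particular at the start, it is
\emph{rigid}. A run is \emph{loose} if it takes double transitions only in free
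mode.

\begin{lemma}
\label{lem:loose}
If the constants in the equalities are linearly independent over $\mathbb Q$,
and all latencies are positive, then every run is loose.
\end{lemma}
\begin{proof}
In rigid mode we have $d = s + s'$, where $s$ is $0$ or the value assigned by
the last set transition, and $s'$ is the sum of the shifts since then. The
constants in $s'$ do not belong to double transitions, and each of them always
appears with the same sign.

Suppose that a double transition $e$, with equalities $x = c$ and $y = c'$, is
now taken. Then $s + s' = c - c'$. By independence, both $c$ and $c'$ occur in
$s$, and no constant occurs in $s'$. So the last set transition was $e$ itself,
it reset nothing, and no clock has been reset since. Time has passed since then,
so $x > c$, which is a contradiction.
\qed
\end{proof}

The hypotheses hold almost surely for a smooth automaton $\A$, and when they do,
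they also hold for every $\A(-\eps)$ with $\eps > 0$. Next we bound the clocks.
The construction is routine, but it has to preserve looseness. It is given in
Appendix~\ref{app:bounded}.

\begin{lemma}
\label{lem:bounded}
Let $\B$ be a two-clock automaton whose numbers are at most $3/2$, and let $0 <
\eps \le 1/2$. We can build an automaton $\B'$ of linear size, with the same
latencies, such that every guard of $\B'$ implies $x, y \le 4$, and:
\begin{itemize}
\item If $\B$ has a successful loose run, then so does $\B'$.
\item If $\B'(\eps)$ succeeds, then so does $\B(\eps)$.
\end{itemize}
Every constant of $\B'$ is $2$, $4$, or a constant of $\B$.
\end{lemma}

\paragraph{\bf The cell graph.}

Let $\eps$ be a power of $1/2$, and let $\delta = \eps/64$. Cut $[0,4]^2$ into
closed squares of side $\delta$, which we call \emph{cells}. A \emph{node} $u =
(l, C, m)$ consists of a location of $\B'$, a cell and a mode. We write $J_u$
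for the set of values of $x - y$ on $C$, which is an interval of length
$2\delta$. The initial node has the initial location, the cell $[0,\delta]^2$
and the rigid mode.

A transition $e$ from $l$ to $l'$ gives an edge from $(l, C, m)$ to $u' = (l',
C', m')$ when three conditions hold:
\begin{itemize}
\item Some step along $e$ leads from a valuation in $C$ to a valuation in $C'$.
We call this step a \emph{witness} for the edge.
\item $m'$ is the mode that results from taking $e$ in mode $m$.
\item If $e$ is double, then $m$ is free.
\end{itemize}
Each edge operates on a real counter. A shift or set transition does so as in
the table, and a choice assigns any value in $J_{u'}$.

A \emph{walk} starts at the initial node with counter $0$, follows edges, and
applies their operations. It is \emph{exact} if, at each node $u$, the counter
lies in $J_u$. It is \emph{close} if, at each node $u$, the counter is within
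$2\delta$ of $J_u$. Every loose run of $\B'$ gives an exact walk, by placing
each valuation in a cell. In the other direction, a close walk is enough,
however long it is. The proof is in Appendix~\ref{app:shadow}.

\begin{lemma}
\label{lem:shadow}
Suppose that all latencies of $\B'$ are at least $\eps$. If a close walk reaches
a target location, then $\B'(\eps)$ succeeds.
\end{lemma}

\paragraph{\bf Separating exact walks from close walks.}

Deciding whether an exact walk reaches a node is a bounded one-counter problem.
We avoid it by storing, at each node, only an interval of counter values. This
adds values that cannot be reached, but each of them lies between two nearby
values that can. The crucial point is that the distance between these two values
never grows. Keeping the two extremes of a short range is a known device in
approximating subset-sum~\cite{KMPS03}, and the intervals can be found by the
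methods of~\cite{SW04,LS07}. Appendix~\ref{app:interval} gives a self-contained
proof.

\begin{lemma}
\label{lem:interval}
We can compute a set $S$ of nodes that contains every node reached by an exact
walk, and only nodes reached by close walks. The computation makes polynomially
many steps in $n$ and $1/\eps$. It uses the numbers of $\B$ only to find the
signs of integer combinations of these numbers and $\delta$, with polynomially
bounded coefficients.
\end{lemma}

\begin{theorem}
\label{thm:two}
Reachability in two-clock timed automata has polynomial smoothed complexity.
\end{theorem}
\begin{proof}
For $\eps = 1/2, 1/4, \dots$, we compute $S$ twice.
\begin{enumerate}
\item Take $\B = \A(-\eps)$. If $S$ contains a target location, answer ``yes''.
\item Take $\B = \A$. If $S$ contains no target location, answer ``no''.
\end{enumerate}
In the first case the latencies of $\B$ are at least $\eps$, so
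Lemmas~\ref{lem:shadow} and~\ref{lem:bounded} show that $\B(\eps) = \A$
succeeds. In the second case $\A$ has no successful loose run, so by
Lemma~\ref{lem:loose} it almost surely does not succeed.

By the same lemmas, the first test answers if $\A(-\eps)$ succeeds. The second
test answers if $\A(\eps)$ does not succeed and all latencies of $\A$ are at
least $\eps$. By Lemma~\ref{lem:slack}, the probability that neither answers is
at most $3n\phi\eps$. So, with probability at least $1 - \gamma/2$, we stop with
$\eps = \Omega(\gamma / n\phi)$.

It remains to count digits. We store each combination by its coefficients. If it
involves a random number, then we read digits until its sign is known. Let
$\delta$ be the smallest value used above, and let $K$ bound the coefficients
with respect to it, so that $K$ is polynomial in $n$, $\phi$ and $1/\gamma$. A
combination that involves a random number has absolute value below $2^{-b}$ with
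probability at most $2\phi 2^{-b}$, and there are at most $(2K+1)^{n+1}$ of
them. So $O(n \log K + \log(\phi/\gamma))$ digits of each number suffice with
probability at least $1 - \gamma/2$.
\qed
\end{proof}

\section{Outline Of The Three-Clock Construction}

We now want a smooth three-clock automaton to simulate a two-counter machine.
Think of the time at which a clock was last reset as a stored number. A
transition that tests $x = c$ and resets $x$ adds $c$ to that number, and a
guard with two equalities compares two stored numbers. The constants are
linearly independent, so two sums of constants are equal only if they use each
constant equally often. Thus one comparison checks that two \emph{multisets} are
equal.

\paragraph{\bf Phases.}

We store a configuration as a multiset of letters, and simulate each instruction
by a \emph{phase}. In a phase, one of $x$ and $y$ is the \emph{reader} and the
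other is the \emph{writer}. The clock $z$ ticks at a fixed pace. After each tick
the reader guesses a letter of the old configuration, and the writer responds
with a letter of the new one. Each of them records its letter by waiting for a
constant that belongs to that letter. At the end of the phase, a comparison
between the reader and $z$ checks the guess.

The two roles are exchanged after each phase. So the constants with which $y$
writes a configuration are the very constants with which it reads that
configuration back.

\paragraph{\bf The handover.}

Between two phases there are two times to remember: the last reset of the
writer, and the time of the comparison. The first must be moved to $z$, and the
second to the next reader. Every transition that we use for this adds its own
noise, and so does the comparison itself.

We therefore use a \emph{handover}, in which these constants appear equally
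often on both sides of the next comparison. This is where the third clock is
needed. It gives us room to exchange the two stored times. It also lets one
stored time pass through a comparison alone, because the spare clock can be
reset at just the moment that satisfies the other equality.

\paragraph{\bf Reusing a transition.}

A constant belongs to a single transition, which has a single target location.
So each time we reuse a constant, the automaton forgets what it was doing. We
recover this information from the clocks. The events of a phase are offset from
each other by amounts that are much larger than the noise, and that depend on
the current instruction. After a reused transition, inequalities read these
offsets and send the automaton back to the right place.

Over a long phase, the noise would make the offsets drift. We give every letter
a slightly long constant and a slightly short one, so that the writer can steer.

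\section{Formal Definition and Proof}

\paragraph{\bf The machine.}

The machine has instructions $1, \dots, J$. Each has at most two successors, and
it either increments a counter, decrements a positive counter, or tests that
some set of counters is zero. Instruction~$1$ is a dummy whose only successor
is~$2$. The machine starts at instruction~$2$, which tests that both counters
are zero, and it \emph{halts} if some computation executes instruction~$J$.
Halting is undecidable~\cite{Minsky67}. We define:
\begin{equation*}
o_j = \frac{j}{4J}, \qquad \rho = \frac{1}{1000J}, \qquad
\sigma = \frac{\rho}{10}.
\end{equation*}
We will give \emph{nominal} values for all numbers. A \emph{perturbation} adds
an amount from $[0, \sigma]$ to each of them.

\paragraph{\bf Templates.}

We first describe the automaton as if transitions could be reused. A \emph{name}
consists of a conjunction of equalities, which may be empty, and a set of one or
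two clocks to reset. A \emph{template} is a finite directed graph with an
initial vertex and target vertices. Each vertex $l$ has a nominal valuation
$\nu(l)$, which is $0$ at the initial vertex. Each edge has a name and a nominal
delay $\tau \ge 1/2$. We require the following.
\begin{itemize}
\item[(T1)] For each edge from $l$ to $l'$, the valuation $\nu(l) + \tau$
satisfies the equalities of its name up to an error of $\rho$, and applying the
resets to it gives $\nu(l')$.
\item[(T2)] A name without equalities occurs on only one edge. Two edges with
the same name either have the same target, or have targets whose nominal
valuations differ by at least $1/(4J)$ in some clock.
\end{itemize}
The constants of a name are perturbed once, and are shared by all of its edges.
A \emph{schedule} is a path from the initial vertex to a target, with
non-negative delays, along which all perturbed equalities hold. It is
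\emph{accurate} if, after each edge, every clock is within $20\rho$ of its
nominal value. The next lemma is proved in Appendix~\ref{app:template}.

\begin{lemma}
\label{lem:template}
From a template we can build a timed automaton that has exactly one transition
for each name, and no other equalities. For every perturbation:
\begin{itemize}
\item If the automaton succeeds, then the template has a schedule.
\item If the template has an accurate schedule, then the automaton succeeds.
\end{itemize}
\end{lemma}

\paragraph{\bf Letters and names.}

The letters are $1$, $2$, a blank $b$, and a head $h$. A configuration is a
multiset that contains one head, some blanks, and one copy of $i$ for each unit
in counter~$i$. Instruction $j$ replaces a letter $\nm{take}(j)$ with a letter
$\nm{put}(j)$. These are $b$ and $i$ for an increment of counter~$i$, they are
$i$ and $b$ for a decrement, and both are $b$ for a test. A test also
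\emph{forbids} the letters of the counters that it tests.

We use the following names, where $c \in \{x, y\}$, $s$ is a letter and $j$ is
an instruction.
\begin{center}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{l | l | l || l | l | l}
Name & Guard & Resets & Name & Guard & Resets \\ \hline
$\nm{Pace}$ & $z = 10$ & $z$ & $\nm A^c$ & $c = 11$ & $c, z$ \\
$\nm{Letter}^c_{s,\pm}$ & $c = 10 \pm \rho$ & $c$ & $\nm B^c$ & $c = 3$ & $x, y$ \\
$\nm{Mark}^c_j$ & $c = 6 + o_j$ & $c$ & $\nm C^c$ & $c = 7$ & $c$ \\
$\nm{Join}^c$ & $c = 2 \land z = 7$ & $c, z$ & $\nm D^c$ & $c = 4$ & $c$
\end{tabular}
\end{center}

\paragraph{\bf The phase.}

The template has one copy of what follows for each choice $(p, q) \in \{(x, y),
(y, x)\}$ of reader $p$ and writer $q$. The vertices are listed with their
nominal values of $(z, p, q)$.
\begin{align*}
\nm{start}_j &: (0,\ 1 + o_j,\ 0) &
\nm{marked}_j &: (5,\ 0,\ 5) \\
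\nm{ready}_j,\ \nm{last}_j &: (6 + o_j,\ 1 + o_j,\ 0) &
\nm{paced}_j &: (0,\ 5,\ 4 - o_j) \\
\nm{read}_{j,s} &: (5,\ 0,\ 9 - o_j) &
\nm{done}_j &: (0,\ 0,\ 1 - o_j)
\end{align*}
The edges are as follows, with both signs available for each letter.
\begin{center}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l | l | l | l}
Edge & Name & Delay & Condition \\ \hline
$\nm{start}_i \to \nm{marked}_i$ & $\nm{Mark}^p_i$ & $5$ & \\
$\nm{marked}_i \to \nm{ready}_j$ & $\nm{Mark}^q_j$ & $1 + o_j$ & $j$ is a successor of $i$ \\
$\nm{ready}_j \to \nm{paced}_j$ & $\nm{Pace}$ & $4 - o_j$ & \\
$\nm{paced}_j \to \nm{read}_{j,s}$ & $\nm{Letter}^p_{s,\pm}$ & $5$ & $j$ does not forbid $s$ \\
$\nm{read}_{j,s} \to \nm{ready}_j$ & $\nm{Letter}^q_{s,\pm}$ & $1 + o_j$ & $s \ne h$ \\
$\nm{read}_{j,h} \to \nm{ready}_j$ & $\nm{Letter}^q_{s,\pm}$ & $1 + o_j$ & $s = \nm{put}(j)$ \\
$\nm{read}_{j,s} \to \nm{last}_j$ & $\nm{Letter}^q_{h,\pm}$ & $1 + o_j$ & $s = \nm{take}(j)$ \\
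$\nm{last}_j \to \nm{done}_j$ & $\nm{Join}^p$ & $1 - o_j$ &
\end{tabular}
\end{center}
The writer writes exactly one head, as its last letter. If the reader reads a
configuration, then the writer writes that configuration with one
$\nm{take}(j)$ replaced by $\nm{put}(j)$, and no forbidden letter is present.
The head is what makes the replacement happen exactly once.

The targets are the two copies of $\nm{done}_J$. The initial vertex has a single
edge, with no equalities and delay $1 + o_1$. It resets $y$ and $z$, and leads
to $\nm{start}_1$ with reader $x$.

\paragraph{\bf The handover.}

A path of $14$ edges leads from $\nm{done}_j$ to the vertex $\nm{start}_j$ of
the other copy. It is shown in Table~\ref{tbl:handover}, where $o = o_j$ and
nominal times are measured from $\nm{done}_j$. These times determine the nominal
delays and valuations. Each \emph{guess} has its own name, which has no
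equalities and resets one clock.

\begin{table}
\begin{center}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{r | l | l | l | l | l}
Step & Time & Name & Resets & Chain & Value afterwards \\ \hline
1 & $1 + o$ & guess & $z$ & & \\
2 & $6 + o$ & $\nm C^q$ & $q$ & $T$, by $q$ & $p = 6 + o$ \\
3 & $8 + o$ & $\nm{Join}^q$ & $q, z$ & $T$, by $q$ & $p = 8 + o$ \\
4 & $11$ & $\nm A^p$ & $p, z$ & $S$, by $p$ & $q = 3 - o$ \\
5 & $12 + o$ & $\nm D^q$ & $q$ & $T$, by $q$ & $z = 1 + o$ \\
6 & $15 + o$ & $\nm B^q$ & $p, q$ & $T$, by $q$ & $z = 4 + o$ \\
7 & $16$ & guess & $q$ & & \\
8 & $18$ & $\nm{Join}^q$ & $q, z$ & $S$, by $z$ & $p = 3 - o$ \\
9 & $25$ & $\nm C^q$ & $q$ & $S$, by $q$ & $p = 10 - o$ \\
10 & $26 + o$ & $\nm A^p$ & $p, z$ & $T$, by $p$ & $q = 1 + o$ \\
11 & $28$ & $\nm B^q$ & $p, q$ & $S$, by $q$ & $z = 2 - o$ \\
12 & $31 + o$ & guess & $p$ & & \\
13 & $32$ & $\nm D^q$ & $q$ & $S$, by $q$ & $z = 6 - o$ \\
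14 & $33 + o$ & $\nm{Join}^p$ & $p, z$ & $T$, by $z$ & $q = 1 + o$
\end{tabular}
\end{center}
\caption{The handover.}
\label{tbl:handover}
\end{table}

Let $T$ be the time of the writer's last letter, which is nominally $-1 + o$,
and let $S$ be the time at which $\nm{done}_j$ is entered. The handover consists
of two chains, which start from these two times. An entry ``$T$, by $q$'' means
that the step tests $q$, and that $q$ was last reset by the previous event of
the chain $T$. Steps 3, 8 and 14 each have a second equality. It concerns the
clock that was reset by the guess at step 1, 7 and 12, respectively.

Condition (T1) can be read off the tables. For (T2), recall that the $o_j$ lie
in $(0, 1/4]$ and are $1/(4J)$ apart. The last column of
Table~\ref{tbl:handover} separates the uses of $\nm A$, $\nm B$, $\nm C$ and
$\nm D$. After $\nm{Join}^c$, the other one of $x$ and $y$ has the value $1 -
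o$, $1 + o$, $3 - o$ or $8 + o$, according to the use. After a letter or a mark,
$z$ is $5$ for the reader and $6 + o_j$ for the writer, and after a reader's
letter the writer's clock determines $j$. After $\nm{Pace}$, the values $5$ and
$4 - o_j$ determine the roles and $j$.

\paragraph{\bf The noise cancels.}

The following lemma is the reason for the design of the handover.

\begin{lemma}
\label{lem:cancel}
Consider two consecutive phases, which take $\nm{Pace}$ exactly $L$ and $L'$
times, and let $w$ be the perturbed constant of $\nm{Pace}$. Let $U$ be the sum
of the writer's letter constants in the first phase, and let $V$ be the sum of
the reader's letter constants in the second. Suppose that all equalities hold
before the $\nm{Join}$ that ends the second phase. Then the two equalities of
that $\nm{Join}$ hold at the same time if and only if
\begin{equation*}
U + L'w = V + Lw.
\end{equation*}
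\end{lemma}
\begin{proof}
Let the first phase start at time $\theta$, with reader $p$, writer $q$ and
instruction~$j$. Let $k$ be the constant of $\nm{Mark}^q_j$. Let $m^c$ and $n^c$
be the constants with which $\nm{Join}^c$ compares $c$ and $z$. Let $K$ be the
sum of the constants of $\nm A^p$, $\nm B^q$, $\nm C^q$ and $\nm D^q$. Then:
\begin{equation*}
T = \theta + k + U, \qquad S = \theta + Lw + n^p.
\end{equation*}
The chain $T$ ends at step 14, which resets $z$ at time $T + K + m^q + n^p$. The
chain $S$ ends at step 13, which resets $q$ at time $S + K + n^q$.

In the second phase $q$ is the reader, and it begins with $\nm{Mark}^q_j$. So
the equalities of $\nm{Join}^q$ on $z$ and on $q$ hold at the respective times
\begin{equation*}
(T + K + m^q + n^p) + L'w + n^q
\quad\text{and}\quad
(S + K + n^q) + k + V + m^q.
\end{equation*}
The first time minus the second is $U + L'w - V - Lw$.
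\qed
\end{proof}

\begin{lemma}
\label{lem:sound}
Suppose that the perturbed constants of the names are linearly independent over
$\mathbb Q$. If there is a schedule, then the machine halts.
\end{lemma}
\begin{proof}
The first phase belongs to instruction~$2$, which forbids both counter letters.
Whatever the reader reads, the writer writes blanks and one head, which is the
initial configuration. By Lemma~\ref{lem:cancel} and independence, every later
phase reads exactly the multiset that the previous phase wrote. So the phases
follow a computation of the machine, and the last of them executes
instruction~$J$.
\qed
\end{proof}

For the converse, the reader repeats the writer's constants, and
Lemma~\ref{lem:cancel} shows that every comparison is passed. What has to be
checked is that the clocks stay near their nominal values. This is done in
Appendix~\ref{app:complete}.

\begin{lemma}
\label{lem:complete}
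If the machine halts, then for every perturbation there is an accurate schedule.
\end{lemma}

We now apply Lemma~\ref{lem:template}, and add independent uniform noise from
$[0, \sigma]$ to every number. The constants of the names are almost surely
linearly independent. All numbers are below $12$, so dividing them by $12$ gives
a $(12/\sigma)$-smooth automaton. This proves our second theorem.

\begin{theorem}
\label{thm:three}
Given a two-counter machine with $J$ instructions, we can construct in
polynomial time an $O(J)$-smooth three-clock timed automaton that, with
probability~$1$, succeeds if and only if the machine halts. Each number is
uniform on an interval with rational endpoints.
\end{theorem}

Suppose that an algorithm, with no bound on its running time, gave the correct
answer for these automata with probability at least $2/3$. We could run it on
all finite sequences of random bits, until one answer had collected probability
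more than $1/2$. That would decide halting.

\begin{corollary}
For smooth timed automata:
\begin{itemize}
\item With at most two clocks, reachability has polynomial smoothed complexity.
\item With three or more clocks, no algorithm solves reachability with
probability at least $2/3$ on every instance, even when $\phi$ is linear in $n$.
\end{itemize}
\end{corollary}

\appendix
\newpage

\section{Proof of Lemma~\ref{lem:bounded}}
\label{app:bounded}

A location of $\B'$ is a location of $\B$ together with a set of \emph{retired}
clocks, which is initially empty. A transition may retire a clock $c$ by adding
the atom $c \ge 2$ to its guard. We modify a transition as follows for each
clock $c$ that is already retired, or that it retires:
\begin{itemize}
\item If the original guard has an upper bound or an equality on $c$, then the
transition is discarded.
\item The original lower bounds on $c$ are deleted.
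\item The clock $c$ is reset. It stays retired unless the original transition
resets it.
\end{itemize}
Finally, we add $x \le 4 \land y \le 4$ to every guard.

A run of $\B'(\eps)$ gives a run of $\B(\eps)$ with the same delays. Indeed, the
true value of a retired clock is at least $2 - \eps \ge 3/2$, so it satisfies
the deleted bounds.

Now take a loose run of $\B$. Shortening every delay to at most $2$ affects no
guard and no latency. Retire each clock at the first transition where its value
is at least $2$. Every clock of $\B'$ is then below $2$ after each transition,
so we obtain a run of $\B'$.

To see that it is loose, consider a double transition. It involves no retired
clock. If no earlier transition did either, then the two modes agree. Otherwise,
let $e$ be the last transition that did. Every retired clock is released by $e$,
so $e$ has the same resets and equalities in both automata. It resets a clock on
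which it has no equality, so it is not a shift. Hence the modes agree from $e$
onwards.

\section{Proof of Lemma~\ref{lem:shadow}}
\label{app:shadow}

Let the walk use transitions $e_1, \dots, e_m$, cells $C_0, \dots, C_m$ and
counter values $d_0, \dots, d_m$. Write $\Delta(v) = v(x) - v(y)$. As the walk
is close, $|d_i - \Delta(v)| \le 4\delta$ for all $v \in C_i$.

\paragraph{\bf Repairing the double transitions.}

Suppose that $e_i$ is double, with equalities $x = c$ and $y = c'$. Its witness
shows that $|d_{i-1} - (c - c')| \le 4\delta$. The mode before $e_i$ is free, so
there is a choice $e_j$ such that $e_{j+1}, \dots, e_{i-1}$ are shifts. Add the
same amount to $d_j, \dots, d_{i-1}$, so that $d_{i-1} = c - c'$. A double
transition is a set transition, so these ranges are disjoint for different $i$.

After all repairs, the values still obey every shift and set operation, and
$|d_i - \Delta(v)| \le 8\delta$ for all $v \in C_i$.

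\paragraph{\bf Building the run.}

Let the witness for step $i$ start at $v^*_i \in C_{i-1}$ and have delay
$t^*_i$. Put $u^*_i = v^*_i + t^*_i$. We define $u_i$ by requiring $\Delta(u_i)
= d_{i-1}$ and fixing one coordinate:
\begin{itemize}
\item If $e_i$ has an equality, then we satisfy it. If $e_i$ is double, then the
repair ensures that both equalities hold.
\item If $e_i$ is a choice, then we take $u_i(x) = d_i$ when it resets $y$, and
$u_i(y) = -d_i$ when it resets $x$.
\item Otherwise we take $u_i(x) = u^*_i(x)$.
\end{itemize}
In each case the fixed coordinate is within $8\delta$ of that of $u^*_i$. Also,
$\Delta(u_i)$ is within $8\delta$ of $\Delta(u^*_i) = \Delta(v^*_i)$. So $u_i$
is within $16\delta$ of $u^*_i$ in both coordinates, and it satisfies the guard
of $e_i$ in $\B'(\eps)$.

Let $v_0 = 0$, and let $v_i$ be the result of applying the resets of $e_i$ to
$u_i$. The table of transitions gives $\Delta(v_i) = d_i$. Hence $u_i = v_{i-1}
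+ t_i$ for some real $t_i$. The valuation $v_{i-1}$ is within $16\delta$ of a
point of $C_{i-1}$, and so within $17\delta$ of $v^*_i$. Therefore $|t_i -
t^*_i| \le 33\delta < \eps$. If $\lambda$ is the latency of $e_i$, then $t_i \ge
\lambda - \eps \ge 0$. So the delays $t_i$ give a run of $\B'(\eps)$.

\section{Proof of Lemma~\ref{lem:interval}}
\label{app:interval}

Whether an edge exists is a system of linear inequalities in three unknowns,
with coefficients $0$ and $\pm 1$. Eliminating the unknowns decides it by
comparisons of the required form. Each edge from $u$ to $u'$ either shifts the
counter by some $a$, or assigns to it any value in a non-empty closed interval
$K \subseteq J_{u'}$.

Call a family of convex sets $F_u \subseteq J_u$ \emph{invariant} if the set at
the initial node contains $0$ and, for each edge from $u$ to $u'$, every value
in $J_{u'}$ that the edge can produce from $F_u$ lies in $F_{u'}$. We will
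compute the least invariant family, and let $S$ be the set of nodes where it is
non-empty. Exact walks never leave an invariant family, so $S$ contains every
node that they reach.

\paragraph{\bf Nodes in $S$ are reached by close walks.}

Let $R_u$ be the set of values with which close walks reach $u$, and define:
\begin{equation*}
F_u = \{ p \in J_u \; : \; r \le p \le r' \text{ for some } r, r' \in R_u
\text{ with } r' - r \le 2\delta \}.
\end{equation*}
It suffices to show that this family is invariant.

For convexity, let $p_1 < p < p_2$, where $p_1, p_2 \in F_u$ have the pairs
$(r_1, r_1')$ and $(r_2, r_2')$. If $p \le r_1'$, then the first pair works for
$p$. If $p \ge r_2$, then the second does. Otherwise $p_1 \le r_1' < p < r_2 \le
p_2$, and the pair $(r_1', r_2)$ works, because $J_u$ has length $2\delta$.

Suppose that $p \in F_u$ has the pair $(r, r')$, and that a shift takes it to $p
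+ a \in J_{u'}$. Then $r + a$ and $r' + a$ are within $2\delta$ of $J_{u'}$. So
both lie in $R_{u'}$, and $p + a \in F_{u'}$. For an assignment, if $F_u$ is
non-empty then $K \subseteq R_{u'}$, and so $K \subseteq F_{u'}$.

\paragraph{\bf Computing the family.}

We maintain a set $E$ of edges, which is initially empty. Given $E$, let $(h_u)$
be the least solution, over $\mathbb R \cup \{-\infty\}$, of these constraints:
\begin{itemize}
\item $h_u \ge 0$ at the initial node.
\item $h_{u'} \ge \max K$ for each assignment in $E$.
\item $h_{u'} \ge \min(h_u + a, \max J_{u'})$ for each shift in $E$.
\end{itemize}
Define lower ends $\ell_u$ symmetrically, and put $I_u = [\ell_u, h_u]$. Add to
$E$ every edge that can take a value of $I_u$ into $J_{u'}$, and repeat. The
intervals only grow. When no edge is added, they form an invariant family.

To find $(h_u)$, look for a cycle of shifts in $E$ with total $W > 0$, using the
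Bellman--Ford algorithm. The sources of edges in $E$ have finite values. One
turn around the cycle acts as $t \mapsto \min(t + W, \kappa)$ for some $\kappa$,
so finitely many turns raise the value at its first node to at least $\kappa$. A
further turn from $\kappa$ must be capped at some node $u$, which shows that
$h_u = \max J_u$. We fix this value, ignore the edges into $u$, and look again.

This happens at most once for each node. When no positive cycle is left,
applying the constraints for as many rounds as there are nodes gives the
solution. Every value that we handle is $0$ or an endpoint of some $J_u$ or $K$,
plus polynomially many shifts. As $(h_u)$ and $(\ell_u)$ are recomputed for each
$E$, the coefficients stay polynomially bounded.

\paragraph{\bf The family is the least one.}

Let $(F_u)$ be invariant, and suppose that it contains the previous intervals.
Then each shift in $E$ takes some point of $F_u$ into $J_{u'}$. If $F_u$ also
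has a point that is at least $t$, then by convexity $F_{u'}$ has a point that is
at least $\min(t + a, \max J_{u'})$. Each assignment in $E$ gives $K \subseteq
F_{u'}$. Every finite $h_u$ is obtained by finitely many applications of the
constraints, so $F_u$ has a point that is at least $h_u$. The same holds for the
lower ends, and so $I_u \subseteq F_u$.

\section{Proof of Lemma~\ref{lem:template}}
\label{app:template}

Let $r = 40\rho = 1/(25J)$. The automaton has a location for each vertex, and
two locations $\nm{in}_N$ and $\nm{out}_N$ for each name $N$. All nominal
latencies are $0$. The transitions are as follows.
\begin{itemize}
\item For each name $N$, there is one transition from $\nm{in}_N$ to
$\nm{out}_N$, with the guard and resets of $N$.
\item For each edge from $l$ to $l'$ with name $N$, there is an unguarded
transition from $l$ to $\nm{in}_N$, and a \emph{checkpoint} from $\nm{out}_N$ to
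$l'$. The checkpoint requires every clock to be within $r$ of its value in
$\nu(l')$. Negative lower bounds are omitted.
\end{itemize}
Only the transitions of the first kind reset clocks.

\paragraph{\bf From runs to schedules.}

Put $r' = r + \sigma$. Whenever a run enters a vertex $l$, its valuation is
within $r'$ of $\nu(l)$. Suppose that it continues through $\nm{in}_N$ and
$\nm{out}_N$ to a vertex $l''$. The template has an edge from $l$ with name $N$,
say with target $l'$ and delay $\tau$. We must show that $l'' = l'$. If $N$ has
no equalities, then this follows from (T2).

Otherwise, by (T1), an equality of $N$ forces the time from entering $l$ until
leaving $\nm{in}_N$ to be within $r' + \rho + \sigma$ of $\tau$. So the
valuation on entering $\nm{out}_N$ is within $2r' + \rho + \sigma$ of $\nu(l')$.
A clock reset by $N$ has nominal value $0$ at $l''$, so the checkpoint is taken
within time $r'$. At that moment the valuation is within $r'$ of $\nu(l'')$.
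Hence $\nu(l')$ and $\nu(l'')$ differ by at most
\begin{equation*}
4r' + \rho + \sigma < 5r < \frac{1}{4J}
\end{equation*}
in each clock, and (T2) gives $l'' = l'$. So a successful run follows a path of
the template, and the times of its named transitions form a schedule.

\paragraph{\bf From accurate schedules to runs.}

No name resets all three clocks, so each delay of an accurate schedule is at
least $1/2 - 40\rho > 3\sigma$. Take each named transition at its scheduled
time. Take the checkpoint $\sigma$ later, and the next unguarded transition
$\sigma$ after that. All latencies are respected. At the checkpoint every clock
is within $20\rho + \sigma \le r - \sigma$ of its nominal value, so the
perturbed guard holds.

\section{Proof of Lemma~\ref{lem:complete}}
\label{app:complete}

Fix a halting computation, and let $L$ exceed the sum of the counters by at
least $2$ throughout it. Every phase will have $L$ rounds, and every
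configuration will contain a blank. Let $w$ be the perturbed constant of
$\nm{Pace}$.

In a phase that starts at time $\theta$, an event that follows the $i$th
$\nm{Pace}$ is due at time $\theta + iw + f$. Here $f$ is $5$ for the reader, $6
+ o_j$ for the writer and $7$ for the $\nm{Join}$, and the marks have $i = 0$.
An event of a handover is due at time $S$ plus its time in
Table~\ref{tbl:handover}. The \emph{error} of an event is its actual time minus
the time at which it is due. A letter changes the error of its clock by its
constant minus $w$. We call this the \emph{drift} of the letter. It is within
$\sigma$ of $\pm\rho$, according to the sign.

\paragraph{\bf The writer.}

The writer's mark has error in $[0, \sigma]$. For each letter, the writer
chooses the sign $-$ if its current error is positive, and $+$ otherwise. Its
errors are then at most $2\rho$ in absolute value. So the total drift of any
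prefix of its letters is at most $2\rho + \sigma$ in absolute value.

\paragraph{\bf The handover.}

The equalities determine the times of the two chains. We place each guess so
that the second equality of the corresponding $\nm{Join}$ holds. Relative to
$S$, the time $T$ is within $2\rho + \sigma$ of its nominal value. The chain $T$
then adds six constants, the chain $S$ adds five, and a guess subtracts one
more. So all errors in the handover are at most $2\rho + 8\sigma < 3\rho$ in
absolute value.

\paragraph{\bf The reader.}

In each phase after the first, the reader repeats the previous writer's letters,
with the same signs and in the same order, except that it moves one copy of
$\nm{take}(j)$ to the end. This is a legal path, because the computation is
valid. By Lemma~\ref{lem:cancel}, the closing $\nm{Join}$ can be taken.

The reader's mark has error at most $3\rho + 6\sigma$ in absolute value. Leaving
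out one letter changes the total drift of a prefix by at most $\rho + \sigma$.
So the reader's errors are at most
\begin{equation*}
(3\rho + 6\sigma) + (2\rho + \sigma) + (\rho + \sigma) < 7\rho
\end{equation*}
in absolute value.

In the first phase, the reader reads $L$ blanks, with signs chosen so that every
prefix has total drift at most $2\rho$ in absolute value. Its clock runs from
time $0$, and we are free to choose the time $\theta$ of the initial edge. We
choose $\theta$ so that the two equalities of the $\nm{Join}$ hold together. The
reader's last letter then has error at most $\sigma$. So all of the reader's
errors are at most $4\rho + \sigma$, and $\theta$ is within $5\rho$ of $1 +
o_1$.

\paragraph{\bf Accuracy.}

Every error is below $7\rho$ in absolute value, so the events occur in their
nominal order. A clock value is the time between two events with at most one
$\nm{Pace}$ between them. Within a phase or a handover, it therefore differs
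from its nominal value by at most two errors plus $\sigma$, which is less than
$20\rho$. The only clock that is not reset when a phase starts is the reader,
and the only one that is not reset when a phase ends is the writer. The bounds
above on the reader's mark and on $T$ cover these two cases. Hence the schedule
is accurate.

\end{document}
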